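\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[On the class of quasi-bi-Hamiltonian integrable systems]{On the class of Integrable Systems admitting a quasi-bi-Hamiltonian formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37J35; Secondary 37J39, 70H20}

\begin{abstract}
A necessary and sufficient condition is given for an analytic nondegenerate integrable system, with any number $n$ of degrees of freedom, to have a complete quasi-bi-Hamiltonian formulation near a Liouville torus: the equations of the bi-Hamiltonian case must hold along the energy levels. The Pfaffian systems are characterized as well. They include the complete bi-Hamiltonian systems with distinct eigenvalues, and for every $n\ge3$ they do not exhaust the quasi-bi-Hamiltonian ones.
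\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

This Letter determines which integrable systems have a quasi-bi-Hamiltonian (QBH) formulation near a Liouville torus, and compares them with the bi-Hamiltonian (BH) systems.

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$ with Poisson tensor $P_0$, and let $X=P_0\,dH$, so that $\iota_X\omega=-dH$. A bivector $P_1=NP_0$ is a Poisson tensor compatible with $P_0$ if and only if the two-form $\omega_N:=\omega(N\cdot,\cdot)$ is closed and $N$ is a Nijenhuis tensor \cite{MM}:
\begin{equation}\label{eq:tors}
[NU,NV]=N[U,V]_N,\qquad [U,V]_N:=[NU,V]+[U,NV]-N[U,V].
\end{equation}
One has $\det(t-N)=p(t)^2$ with $p(t)=\prod_{i=1}^n(t-\lambda_i)$, and we call the $\lambda_i$ the eigenvalues of $N$. The field $X$ is QBH if there are a function $K$ and a nowhere vanishing function $\rho$ with $\rho X=P_1\,dK$, that is,
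\begin{equation}\label{eq:QBH}
N^*dK=\rho\,dH .
\end{equation}
The formulation is (canonically) BH if $\rho=1$, and Pfaffian if $\rho=\prod_i\lambda_i$. We shall use the antiderivation $d_N$, given on functions and one-forms by
\[
d_Nf=N^*df,\qquad d_N\gamma(U,V)=(NU)\gamma(V)-(NV)\gamma(U)-\gamma([U,V]_N).
\]
It satisfies $dd_N=-d_Nd$ and $d_N^2=0$.

The earlier results closest to ours are the following.
\begin{itemize}
\item[i)] Near a Liouville torus there is always a \emph{non canonical} BH formulation, in which $P_0$ is given up \cite{DVMS}. For a nondegenerate $H$, a canonical one with $n$ independent eigenvalues requires the graph of $H$ in action variables to be a hypersurface of translation \cite{BMT,F}. This fails generically \cite{BB}.
\item[ii)] For $n=2$ there is always a QBH formulation near a Liouville torus \cite{BCRR}.
\item[iii)] For a given $N$ with independent eigenvalues, the Pfaffian solutions of \eqref{eq:QBH} are known. They are separable \cite{MT1} and have $n$ integrals in involution \cite{Bl}. Non Pfaffian solutions arise on replacing $H$ and $K$ by functions of themselves \cite{TM}. The factor $\rho$ and the separability of systems already known to be QBH are studied in \cite{BBR1,BBR2}.
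\end{itemize}
In \cite{MT2}, Morosi and Tondo showed that a class of systems containing Calogero's goldfish is both Pfaffian QBH and non canonically BH. They left open the problem of finding conditions for a given integrable field with $n>2$ to be QBH, and that of clarifying the relation between the two formulations. To our knowledge no such criterion has been published. We give one in the setting of items i) and ii), a full neighborhood of a Liouville torus.

Some nontriviality requirement is needed, since $P_1=P_0$ always solves \eqref{eq:QBH}. We call a formulation \emph{complete} if
\[
X,\ NX,\ \dots,\ N^{n-1}X
\]
are independent at some point of the torus. For the Pfaffian systems of item iii), this says that the $n$ integrals are independent there. Since $N^*d\lambda_i=\lambda_id\lambda_i$, completeness holds whenever, at some point of the torus, the $\lambda_i$ are distinct and all $X\lambda_i\neq0$.

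The main result is the criterion of Prop.~\ref{pr:main}. Its necessity is proved in Sect.~2 and its sufficiency, which is the harder part, in Sect.~3. In Sect.~4 we characterize the Pfaffian systems and compare them with the BH ones. In Sect.~5 we construct QBH systems which cannot be reduced to the Pfaffian case, even if $P_1$ is changed. Unless otherwise stated, all data are real analytic.

\section{The integrable system and its QBH conditions}

Let $M=B\times\T^n$, with action-angle variables $(I,\theta)$, symplectic form $\omega=\sum dI_k\wedge d\theta_k$ and projection $\pi:M\to B$. Here $B\subset\R^n$ is a ball centered at $0$, which we shrink when necessary, and the torus under study is $T=\pi^{-1}(0)$. Let $H=H(I)$ with $dH(0)\ne0$, and put
\[
\nu_k:=\partial H/\partial I_k,\qquad E:=\ker dH\subset TB .
\]
We write $f''$ for the Hessian of $f$ in the variables $I$. We call $H$ \emph{nondegenerate} if, at some point, no nonzero $u\in E$ has $H''(u,\cdot)=0$. By analyticity this then holds on a dense set. The condition follows from either the Kolmogorov or the isoenergetic condition, and it is preserved by $H\mapsto h(H)$ with $h'\ne0$.

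For a map $J:B\to\R^n$, regard the Jacobian $A=\partial J/\partial I$ as a $(1,1)$ tensor on $B$, and define
\begin{equation}\label{eq:L}
\cL f(u,v):=f''(Au,v)-f''(u,Av)\qquad(u,v\in E).
\end{equation}

\begin{prop}\label{pr:main}
For a nondegenerate $H$ and any $n\geq2$, the following are equivalent.
\begin{itemize}
\item[a)] $X$ has a complete QBH formulation in a neighborhood of $T$.
\item[b)] Near $0$ there is a map $J$ such that $dH,A^*dH,\dots,(A^*)^{n-1}dH$ are independent at $0$ and
\begin{equation}\label{eq:crit}
\cL H=\cL J_1=\dots=\cL J_n=0 .
\end{equation}
\item[c)] $X$ has a complete QBH formulation in a neighborhood of $T$ in which, at every point, the eigenvalues are real, positive and distinct, and $d\lambda_1\wedge\dots\wedge d\lambda_n\neq0$.
\end{itemize}
\end{prop}

In a) nothing is assumed on the spectrum of $N$ or on its dependence on the angles. The equations \eqref{eq:crit}, if imposed for \emph{all} $u,v\in TB$, say that $A$ is a Nijenhuis tensor and $A^*dH$ is closed. These are the equations of the BH case, which lead to the hypersurfaces of translation of \cite{BMT,F}. For $n=2$ the bundle $E$ has rank one and \eqref{eq:crit} is empty, in agreement with \cite{BCRR}.

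We first rewrite b). Let $\nabla$ be the flat connection of the variables $I$, and let $u,v$ be sections of $E$. The symmetry of $J''$ gives $[u,v]_A=\nabla_{Au}v-\nabla_{Av}u$, and hence
\begin{gather}
\cL f(u,v)=(Au)(vf)-(Av)(uf)-[u,v]_Af=-d(A^*df)(u,v),\label{eq:L2}\\
dH([u,v]_A)=-\cL H(u,v),\qquad [Au,Av]-A[u,v]_A=\cL J(u,v).\notag
\end{gather}
So \eqref{eq:crit} is equivalent to
\begin{equation}\label{eq:PNO}
[u,v]_A\in E,\qquad [Au,Av]=A[u,v]_A\qquad(u,v\in E).
\end{equation}
In the terminology of \cite{P}, $A|_E$ is a partial Nijenhuis operator. The independence in b) means that $E$ contains no nonzero $A$-invariant subspace at $0$. This condition, Eq.~\eqref{eq:PNO} and the operator $\cL$ involve only $E$ and $A|_E$.

\begin{proof}[Proof that a) implies b)]
Applying $d_N$ to \eqref{eq:QBH} gives
\begin{equation}\label{eq:beta}
dd_NH=\beta\wedge dH,\qquad\beta:=\rho^{-1}d_N\rho .
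\end{equation}
Since $\iota_X\omega_N=-d_NH$, we have $L_X\omega_N=-\beta\wedge dH$. Hence $\Omega:=\omega_N\wedge dH$ is invariant under $X$.

A standard argument (cf.\ \cite{Zu}) shows that $\Omega$ does not depend on the angles. On the Fourier mode $m\in\mathbb Z^n$, the operator $L_X$ acts pointwise as $\sqrt{-1}\,m\cdot\nu$ plus a nilpotent operator, because $L_Xd\theta_k=d\nu_k$ and $L_XdI_k=0$. So this mode of $\Omega$ vanishes where $m\cdot\nu\ne0$. For $m\neq0$ this set is dense, since $m\cdot\nu\equiv0$ would give $m\in E$ and $H''(m,\cdot)=0$ everywhere.

Thus $\Omega=\bar\omega\wedge dH$, where $\bar\omega$ is the average of $\omega_N$ over the angles. As $\bar\omega$ is closed,
\[
\bar\omega=\tfrac12\sum c_{jk}\,d\theta_j\wedge d\theta_k+\sum dJ_k\wedge d\theta_k+\pi^*\eta
\]
for a constant skew-symmetric matrix $c$, functions $J_k(I)$ and a two-form $\eta$ on $B$. The terms of $L_X\Omega=0$ containing $d\theta_k$ give $\sum_jc_{jk}\,d\nu_j\wedge dH=0$. Therefore $c$ annihilates $H''(E,\cdot)$, which somewhere has dimension $n-1$. A skew-symmetric matrix of rank at most one is zero, so $c=0$.

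The forms $\omega_N$ and $\bar\omega$ agree on vectors tangent to an energy level. For such a vector $U$ we get $dI_k(NU)=\omega_N(U,\partial/\partial\theta_k)=dJ_k(U)$, that is,
\begin{equation}\label{eq:proj}
\pi_*NU=A\,\pi_*U\qquad\text{whenever } dH(U)=0 .
\end{equation}
Let $U,V$ be lifts of two sections $u,v$ of $E$. By \eqref{eq:proj}, the fields $NU$, $NV$, $[U,V]_N$ project onto $Au$, $Av$, $[u,v]_A$. Moreover $dH([U,V]_N)=dd_NH(U,V)=0$ by \eqref{eq:beta}. So $[u,v]_A\in E$, and \eqref{eq:tors} projects onto the second relation in \eqref{eq:PNO}.

Finally, by \eqref{eq:proj}, $N$ preserves $\ker\pi_*$. At each point of $M$ it therefore induces an operator $\hat A$ on the tangent space of $B$, with $\hat A|_E=A|_E$. Since $N^jX=P_0(N^*)^jdH$, completeness says that, at some point of $T$, the space $E$ contains no nonzero $\hat A$-invariant subspace. The same then holds for $A$.
\end{proof}

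Since c) implies a), it remains to prove that b) implies c).

\section{The integrable system and its canonical QBH formulation}

Assume b). Nondegeneracy is not needed in this section. We shall represent the action variables as periods of one-forms on $n$ annuli, and then build $N$ on the product of the annuli.

We complexify the variables $I$ and put, for $t\in\C$,
\begin{equation}\label{eq:alpha}
A_t:=A-t,\qquad E_t:=A_tE,\qquad
\alpha_t:=dH\circ\operatorname{adj}(t-A)=\sum_{k=1}^nt^{n-k}\alpha^k .
\end{equation}
By b), the forms $\alpha^1=dH,\alpha^2,\dots,\alpha^n$ are a coframe and $A_t$ is injective on $E$. Hence $E_t=\ker\alpha_t$. Also, $\alpha_t$ is the only polynomial family of degree $n-1$ which annihilates $E_t$ and has leading coefficient $dH$, since any other is a polynomial multiple of it.

Formulas \eqref{eq:L2} and \eqref{eq:PNO} remain true with $A_t$ in place of $A$ and the same $\cL$. So every $E_t$ is integrable. With $E_\infty:=E$ we obtain a holomorphic family of foliations over the Riemann sphere, a Veronese web \cite{GZ1,P}.

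Choose $e,\hat e\in\R^n$ such that $\alpha_t(e)=1$ and $\alpha_t(\hat e)=t^{n-1}$ at $I=0$. Let $Z(t,I)$ and $\hat Z(t,I)$ be the first integrals of $E_t$ normalized by
\[
Z(t,ze)=z,\qquad \hat Z(t,z\hat e)=z .
\]
By the Frobenius theorem with parameters, $Z$ is holomorphic near $\C\times\{0\}$ and $\hat Z$ near $\{0<|t|\le\infty\}\times\{0\}$. At $I=0$ they vanish, and their differentials in $I$ are $\alpha_t$ and $t^{1-n}\alpha_t$. We also define $\tilde Z$, holomorphic near $\C\times\{0\}$, by the implicit equation
\begin{equation}\label{eq:tilde}
\tilde Z(t,I)=Z\bigl(t+\tilde Z(t,I),I\bigr),\qquad \tilde Z(t,0)=0.
\end{equation}
Both $Z$ and $\tilde Z$ are real for real arguments. For fixed $t$, the form $d\tilde Z$ is proportional to $\alpha_{t+\tilde Z}$, and equals $\alpha_t$ at $I=0$. Thus $A^*d\tilde Z=(t+\tilde Z)\,d\tilde Z$ on $E$, and \eqref{eq:L2} gives $\cL\tilde Z(t,\cdot)=0$.

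\begin{prop}\label{pr:period}
Let $\tau(s)=c+\cos s$ with $c\in\R$. Let $f$ be real analytic near $0$, with $\cL f=0$ and $f=O(|I|^2)$. Then there is a real analytic function $\phi(s,z)=O(z^2)$, defined near $S^1\times\{0\}$, such that for small $I$
\begin{equation}\label{eq:period}
f(I)=\frac1{2\pi}\int_0^{2\pi}\phi\bigl(s,\tilde Z(\tau(s),I)\bigr)\,ds .
\end{equation}
\end{prop}

\begin{proof}
The first step is a contour formula of the kind usual in twistor theory (for the twistor theory of Veronese webs see \cite{GZ2,Za,DK}). The other two steps replace the complex contour by a real circle.

\emph{Step 1.} We show that
\begin{equation}\label{eq:contour}
f(I)=\frac1{2\pi\sqrt{-1}}\oint_{|t|=1}\psi\bigl(t,Z(t,I)\bigr)\,dt,\qquad \psi(t,z)=\sum_{m\ge2}\psi_m(t)z^m,
\end{equation}
with $\psi$ holomorphic near $\{|t|=1\}\times\{0\}$.

The formula $\eta_t(A_tu):=uf$, $u\in E$, defines a one-form on the leaves of $E_t$. It is closed, because $d\eta_t(A_tu,A_tv)=\cL f(u,v)$. Let $g(t,I)$ be its primitive along the leaves which vanishes on the line $\C e$. It is holomorphic for $t\in\C$.

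The form $t\eta_t$ extends holomorphically to $t=\infty$, with value $-df|_E$. Let $\hat g(t,I)$ be its primitive which equals $-f$ on $\C\hat e$. It is holomorphic for $0<|t|\le\infty$, and $\hat g(\infty,\cdot)=-f$.

The difference $g-\hat g/t$ is a first integral of $E_t$ vanishing at $I=0$. So it equals $\psi(t,Z)$ with $\psi=\sum_{m\ge1}\psi_mz^m$, and Cauchy's theorem gives the integral in \eqref{eq:contour}.

It remains to remove $\psi_1$. Since $df(0)=0$, the Laurent coefficients of $t^{-1},\dots,t^{-n}$ in $\psi_1$ vanish. Thus $\psi_1=\psi_++\psi_-$, with $\psi_+$ holomorphic for $|t|\le1$ and $\psi_-=O(t^{-n-1})$ holomorphic for $|t|\ge1$. The first integral
\[
\psi_+Z+t^{n-1}\psi_-\hat Z=\psi_1Z+O(Z^2)
\]
has zero contour integral. Subtracting it gives \eqref{eq:contour}.

\emph{Step 2.} We prove an inequality of Bernstein type. Let $D$ be a finite complex linear combination of partial derivatives at $I=0$. For $m\ge2$ put
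\[
\zeta_m(t):=D\bigl(Z(t,\cdot)^m\bigr),
\]
and define $\tilde\zeta_m$ and $\hat\zeta_m$ in the same way from $\tilde Z$ and $\hat Z$. These functions vanish when $m$ exceeds the order of $D$. The first two are entire, and $\hat\zeta_m$ is holomorphic for $0<|t|\le\infty$. Put
\[
r(a):=\max_{m\ge2}\,\max_{|t|\le a}|\zeta_m(t)|^{1/m},
\]
and define $\tilde r(a)$ likewise. For an entire function $\zeta$, let $\langle\zeta\rangle_j$ be the $j$-th Fourier coefficient of $\zeta(\tau(s))$, and let $\|\zeta\|:=\sup_je^{-|j|}|\langle\zeta\rangle_j|$. We claim that there are $C_0,\delta_0>0$, independent of $D$, such that for $0<\delta<\delta_0$
\begin{equation}\label{eq:claim}
\|\tilde\zeta_m\|\le\delta^m\ \text{ for all }m\ge2\qquad\Longrightarrow\qquad r(1)\le C_0\delta .
\end{equation}

Choose $b>0$ so that the image under $\tau$ of the strip $|\operatorname{Im}s|\le b$ contains the disc $|t|\le2$. Choose $R\ge2$ so that $|\tau|\le R$ for $|\operatorname{Im}s|\le2b+3$. Then $|\langle\zeta\rangle_j|$ is bounded both by $e^{|j|}\|\zeta\|$ and by $e^{-(2b+3)|j|}\max_{|t|\le R}|\zeta|$. Taking the geometric mean and summing the Fourier series, we get
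\begin{equation}\label{eq:interp}
\max_{|t|\le2}|\zeta|\le3\Bigl(\|\zeta\|\,\max_{|t|\le R}|\zeta|\Bigr)^{1/2}.
\end{equation}
On the annulus $1\le|t|\le R+1$, each of $Z$, $\hat Z$ is a power series in the other without constant term. Fix $C\ge1$ so that the $l$-th coefficients of both series are bounded there by $C^l$.

Assume the hypothesis of \eqref{eq:claim}, and suppose for the moment that
\[
x:=r(R+1)\le x_0:=1/(4C^2).
\]
Lagrange's inversion formula, applied to \eqref{eq:tilde} and to the inverse relation $Z(t,I)=\tilde Z(t-Z(t,I),I)$, gives
\[
\tilde\zeta_m=\sum_{l\ge m}\frac ml\,\frac{\partial_t^{\,l-m}\zeta_l}{(l-m)!},\qquad
\zeta_m=\sum_{l\ge m}\frac ml\,\frac{(-\partial_t)^{l-m}\tilde\zeta_l}{(l-m)!}.
\]
We use Cauchy's estimates on discs of radius one, together with $\sum_{l\ge m}y^l\le(2y)^m$ for $0\le y\le1/2$. They give first $\tilde r(R)\le2x\le1/2$, and then $r(1)\le2\tilde r(2)$. By \eqref{eq:interp}, $\tilde r(2)\le(6\delta x)^{1/2}$. Hence
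\begin{equation}\label{eq:small}
y:=r(1)\le2(6\delta x)^{1/2}.
\end{equation}
Next we expand $\hat Z^m$ in powers of $Z$; only exponents $l\ge m$ occur. Since $y\le x_0$, on $|t|=1$ we get
\[
|\hat\zeta_m|\le\bigl(Cy/(1-Cy)\bigr)^m\le(2Cy)^m .
\]
By the maximum principle the same bound holds for $1\le|t|\le\infty$. Expanding $Z^m$ in powers of $\hat Z$ on $|t|=R+1$, we get in the same way $|\zeta_m|\le(4C^2y)^m$. So $x\le4C^2y$, and \eqref{eq:small} yields $x\le C_0\delta$ with $C_0:=384\,C^4$.

To remove the supposition $x\le x_0$, take $\delta_0:=x_0/C_0$ and apply the above to $aD$, $0\le a\le1$. The corresponding number $x(a)$ is continuous, vanishes at $a=0$, and never lies in $(C_0\delta,x_0]$. Hence $x(1)\le C_0\delta$, and \eqref{eq:claim} follows.

\emph{Step 3.} Let $|\psi_m|\le C_1^m$ on $|t|=1$, and fix $\delta<\delta_0$ with $C_0C_1\delta\le1/2$. To each $D$ associate the family
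\[
SD:=\bigl(\delta^{-m}e^{-|j|}\langle\tilde\zeta_m\rangle_j\bigr)_{m\ge2,\ j\in\mathbb Z},
\]
which lies in the Banach space $c_0$. If $\|SD\|_\infty\le1$, then \eqref{eq:contour} and \eqref{eq:claim} give $|Df|\le\sum_{m\ge2}2^{-m}\le1$. By homogeneity, $|Df|\le\|SD\|_\infty$ for every $D$.

By the Hahn--Banach theorem there is a summable family $(a_{mj})$ with $Df=\sum a_{mj}(SD)_{mj}$ for all $D$. The function
\[
\phi(s,z):=\sum_{m,j}a_{mj}\,e^{-|j|}e^{-\sqrt{-1}\,js}(z/\delta)^m
\]
is holomorphic for $|\operatorname{Im}s|<1$, $|z|<\delta$. With this $\phi$, every $D$ takes the same value on the two sides of \eqref{eq:period}, so they are equal near $0$. It suffices to replace $\phi$ by its real part for real $s,z$.
\end{proof}

We can now construct the formulation. As in the bi-Hamiltonian theory of separability \cite{FP}, it comes from a set of separation relations.

\begin{proof}[Proof that b) implies c)]
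Put $\tau_i(s):=3i+\cos s$ for $i=1,\dots,n$. These functions have disjoint ranges. For positive trigonometric polynomials $w_i$, consider the linear forms in $I$
\[
\ell_i:=\frac1{2\pi}\int_0^{2\pi}w_i(s)\,\alpha_{\tau_i(s)}\big|_{I=0}\,ds .
\]
They are independent, because their determinant is a nonzero multiple of the integral of $\prod_iw_i(s_i)$ against a Vandermonde determinant of constant sign.

The linear map $w_i\mapsto\ell_i$ is onto on trigonometric polynomials of degree at most $n-1$, since $1,\tau_i,\dots,\tau_i^{n-1}$ are independent. It is therefore open, and we can choose $w_i>0$ so that $\ell_i$ has rational coefficients. Dividing all $w_i$ by a suitable positive integer, we obtain
\begin{equation}\label{eq:lattice}
I_k=\sum_i\kappa_{ik}\,\ell_i,\qquad\kappa_{ik}\in\mathbb Z .
\end{equation}
Linear functions satisfy $\cL f=0$ by \eqref{eq:L}. So Prop.~\ref{pr:period} applies to $\ell_i-\frac1{2\pi}\int w_i(s)\tilde Z(\tau_i(s),\cdot)\,ds$. This gives analytic functions $\phi_i$ with
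\begin{equation}\label{eq:actions}
\ell_i(I)=\frac1{2\pi}\int_0^{2\pi}\phi_i\bigl(s,\tilde Z(\tau_i(s),I)\bigr)\,ds,\qquad\phi_i=w_i(s)z+O(z^2).
\end{equation}

On a product of $n$ thin annuli, with coordinates $(s_i,z_i)$, put
\[
\omega':=\sum_id\phi_i(s_i,z_i)\wedge ds_i,\qquad\lambda_i:=\tau_i(s_i)+z_i .
\]
The form $\omega'$ is symplectic because $w_i>0$. Let $P_0$ be its Poisson tensor, and let $N$ be multiplication by $\lambda_i$ on the $i$-th factor. Every linear combination of $P_0$ and $P_1:=NP_0$ is a direct sum of bivectors on surfaces, so the two are compatible Poisson tensors. The $\lambda_i$ have the properties required in c).

Now impose the separation relations
\begin{equation}\label{eq:sep}
z_i=Z(\lambda_i,I),\quad\text{that is,}\quad z_i=\tilde Z(\tau_i(s_i),I)\qquad(i=1,\dots,n).
\end{equation}
The covectors $\alpha_{\tau_i(s_i)}$ are independent. So \eqref{eq:sep} makes $(s,I)\in\T^n\times B$ into coordinates on a neighborhood $M'$ of the torus $z=0$. Put
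\[
W(s,I):=\sum_i\int_0^{s_i}\phi_i\bigl(\xi,\tilde Z(\tau_i(\xi),I)\bigr)\,d\xi,\qquad\vartheta_i:=\frac{\partial W}{\partial\ell_i},
\]
where the $\ell_i$ are used as coordinates on $B$. Then $\omega'=\sum d\ell_i\wedge d\vartheta_i$, and by \eqref{eq:actions} each $\vartheta_i-s_i$ is periodic. For fixed $I$, the map $s\mapsto\vartheta$ is a local diffeomorphism of $\T^n$ homotopic to the identity, hence a diffeomorphism. By \eqref{eq:lattice}, the equations $\vartheta_i=\sum_k\kappa_{ik}\theta_k$ define a finite symplectic covering $B\times\T^n\to M'$ which preserves $I$. It is therefore enough to show that $H(I)$ is QBH and complete on $M'$, and to pull the formulation back.

Differentiating \eqref{eq:sep}, we see that at each point $\alpha_{\lambda_i}$ is a combination of $dz_i$ and $d\lambda_i$. Hence $N^*\alpha_{\lambda_i}=\lambda_i\alpha_{\lambda_i}$. The polynomial $(t-N^*)\alpha_t$ has degree $n$ and leading coefficient $dH$, and it vanishes at $t=\lambda_1,\dots,\lambda_n$. So it equals $p(t)\,dH$, and at $t=0$ we get
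\begin{equation}\label{eq:final}
N^*\alpha^n=(-1)^{n-1}\lambda_1\cdots\lambda_n\,dH .
\end{equation}
For $K:=Z(0,\cdot)$, the form $dK$ is a nowhere vanishing multiple of $\alpha^n$, which gives \eqref{eq:QBH}. Finally, by Lagrange interpolation, $dH=\sum_i\alpha_{\lambda_i}/p'(\lambda_i)$. So $dH$ has a nonzero component in each eigenspace of $N^*$, and the formulation is complete.
\end{proof}

\section{The Pfaffian formulation and the BH formulation}

Given coordinates $F_1,\dots,F_n$ on $B$, put $\partial_k:=\partial/\partial F_k$ and $G_t:=\sum_kt^{n-k}F_k$. We call $f$ a \emph{Hankel function} if its Hessian in these coordinates is a Hankel matrix:
\begin{equation}\label{eq:Hankel}
\partial_j\partial_{k+1}f=\partial_{j+1}\partial_kf\qquad(1\le j,k\le n-1).
\end{equation}
For fixed $t$, every function of $G_t$ is a Hankel function.

\begin{prop}\label{pr:Pf}
A nondegenerate $H$ has a complete Pfaffian formulation near $T$ if and only if there are coordinates $F_1=H-H(0),F_2,\dots,F_n$, centered at $0$, in which $I_1,\dots,I_n$ are Hankel functions.
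\end{prop}

\begin{proof}
Suppose that a complete Pfaffian formulation is given. For an invertible Nijenhuis tensor, the identity $L_{NU}N=NL_UN$ gives $N^*d\log|\det N|=d\operatorname{tr}N$. Put $\sigma:=\frac12\operatorname{tr}N$. Applying this to $N$, and to $N_t:=t-N$ for large $t$, we get
\[
\beta=d\sigma,\qquad d_{N_t}p(t)=-p(t)\,d\sigma .
\]
Let $\gamma_t:=p(t)(N_t^*)^{-1}dH$. By \eqref{eq:tors} and \eqref{eq:beta},
\[
d\gamma_t(N_t\cdot,N_t\cdot)=d_{N_t}(N_t^*\gamma_t)=d_{N_t}\bigl(p(t)\,dH\bigr)=p(t)(\beta-d\sigma)\wedge dH=0 .
\]
So $\gamma_t$ is closed.

The tensor $N$ is self-adjoint for $\omega$ and preserves the Lagrangian distribution $\ker\pi_*$. Hence the operator $\hat A$ of Sect.~2 has characteristic polynomial $p$, and $\gamma_t=dH\circ\operatorname{adj}(t-\hat A)$. By the uniqueness noted after \eqref{eq:alpha}, $\gamma_t=\pi^*\alpha_t$. Thus $\alpha^k=dF_k$ for coordinates $F_k$ centered at $0$. The relation $\alpha_t(A_tE)=0$ now reads
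\begin{equation}\label{eq:shift}
A\,\partial_{k+1}=\partial_k\qquad(1\le k\le n-1).
\end{equation}
By \eqref{eq:L2}, the equation $\cL f=0$ becomes \eqref{eq:Hankel}, and the $I_l$ satisfy it.

Conversely, if the $I_l$ are Hankel functions, the equations $\partial_{k+1}J_l=\partial_kI_l$ are compatible. Their solution $J$ satisfies \eqref{eq:shift}, hence \eqref{eq:PNO} and condition b), with $\alpha_t=dG_t$. In the construction of Sect.~3 we may then take $K=(-1)^{n-1}F_n$. By \eqref{eq:final} the formulation is Pfaffian.
\end{proof}

\begin{prop}\label{pr:BH}
If a nondegenerate $H$ has a complete canonical BH formulation near $T$, with $n$ distinct real or complex eigenvalues on $T$, then it also has a complete Pfaffian formulation near $T$.
\end{prop}

\begin{proof}
Here $\beta=0$, so the Fourier argument of Sect.~2 applies to $\omega_N$ itself, and \eqref{eq:proj} holds for every $U$. Thus $A$ is a Nijenhuis tensor, and $A^*dH$ and $A^*dI_l=dJ_l$ are closed.

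As in \cite{BMT,F}, take coordinates $y_i$, complex if necessary, in which $A=\operatorname{diag}(\lambda_i(y_i))$. In these coordinates $A^*df$ is closed only if the mixed second derivatives of $f$ vanish. So $H-H(0)=\sum x_i(y_i)$ with $x_i(0)=0$, and each $I_l$ is a sum of functions of one $y_i$ each. By completeness the $x_i$ are coordinates, so
\begin{equation}\label{eq:transl}
H=H(0)+\sum_ix_i,\qquad I=\sum_ia_i(x_i).
\end{equation}
Put $c_i:=\lambda_i(0)$, and define $F_1,\dots,F_n$ by
\begin{equation}\label{eq:Gx}
G_t=q(t)\sum_i\frac{x_i}{t-c_i},\qquad q(t):=\prod_i(t-c_i).
\end{equation}
These coordinates are real, since conjugation permutes the pairs $(c_i,x_i)$. We have $F_1=\sum x_i$ and $x_i=G_{c_i}/q'(c_i)$. So the $I_l$ are Hankel functions, and Prop.~\ref{pr:Pf} applies.
\end{proof}

\section{A class of QBH systems with no Pfaffian formulation}

The non Pfaffian systems of \cite{TM} become Pfaffian when $H$ is replaced by a function of $H$. This is not always so.

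\begin{prop}\label{pr:nonPf}
For every $n\ge3$ there is a Hamiltonian $H(I)$, with $\det H''(0)\ne0$, which has a complete QBH formulation near $T$, while no analytic function of $H$ has a complete Pfaffian formulation near $T$.
\end{prop}

The examples are obtained as follows. Take distinct real numbers $c_1,\dots,c_n,t_1,t_2,\dots$, and relate $x$ and $F$ by \eqref{eq:Gx}. Take finitely many polynomial curves $\varphi_r:\R\to\R^n$ and an analytic function $\chi$, all vanishing at $0$. Put
\begin{equation}\label{eq:family}
\begin{gathered}
G_t^\varepsilon:=q(t)\left(\int_0^{x_1}\frac{dy}{t-c_1-\varepsilon\chi'(y)}+\sum_{i\ge2}\frac{x_i}{t-c_i}\right),\\
I^\varepsilon:=\sum_r\varphi_r(G^\varepsilon_{t_r}),\qquad J^\varepsilon:=\sum_rt_r\,\varphi_r(G^\varepsilon_{t_r}).
\end{gathered}
\end{equation}
Suppose that $I^0$ has invertible Jacobian at $0$. For small $\varepsilon$, let $H_\varepsilon$ be $F_1=\sum x_i$, expressed as a function of $I=I^\varepsilon$.

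The tensor $A_\varepsilon:=\operatorname{diag}(c_1+\varepsilon\chi'(x_1),c_2,\dots,c_n)$ is Nijenhuis and $A_\varepsilon^*dF_1$ is closed, so it satisfies \eqref{eq:PNO} (cf.\ \cite{KP} for webs of this kind). It has no eigenvector in $E$. Since $(t-A_\varepsilon^*)\,dG_t^\varepsilon=q(t)\,dF_1$, the Jacobian $\partial J^\varepsilon/\partial I^\varepsilon$ agrees with $A_\varepsilon$ on $E$. Hence every $H_\varepsilon$ satisfies b), and has a complete QBH formulation.

\begin{proof}[Proof of Prop.~\ref{pr:nonPf}]
We show that, for suitable data, the curve $H_\varepsilon$ is not tangent to the variety of jets of functions of Pfaffian Hamiltonians. Finite jets were used for the BH problem in \cite{BB}.

\emph{Step 1: the variety.} For a Hankel function $f$, the derivative $\partial_{k_1}\cdots\partial_{k_m}f$ depends only on the order $m$ and the weight $w=\sum_i(n-k_i)$, where $0\le w\le m(n-1)$. For $f=G_t^m$ it equals $m!\,t^w$. So any $m(n-1)+1$ of the powers $G_t^m$, with distinct $t$, are a basis of the homogeneous Hankel polynomials of degree $m$. The Hankel polynomials of degree at most $d$ thus form a space of dimension
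\[
b_d=\sum_{m=0}^d\bigl(m(n-1)+1\bigr)=\tfrac12(n-1)d^2+O(d).
\]
Fix $d\ge n$ so large that
\begin{equation}\label{eq:count}
\sum_{j=0}^nb_{d-j}>n\,b_d+d+n+1 .
\end{equation}
Put $k:=d+n$, and fix $k(n-1)+1$ distinct real numbers $t_r$.

Consider the pairs $(\varphi,h)$ in which the $\varphi_r$ and $h$ are polynomials of degree at most $k$, with $\varphi_r(0)=0$, $I^0$ invertible at $0$ and $h'(0)\neq0$. Let $\Phi(\varphi,h)$ be the $k$-jet of $h(H_0)$ at $I=0$. The map $\Phi$ is rational; let $\mathcal V$ be the complex Zariski closure of its image. By Prop.~\ref{pr:Pf}, if some function of a nondegenerate $H$ has a complete Pfaffian formulation, then the $k$-jet of $H$ lies in $\mathcal V$.

By generic smoothness \cite[III.10.5]{Ha}, on a nonempty Zariski open set of pairs the image of $d\Phi$ is the whole tangent space of $\mathcal V$. Let $\nu=\partial H_0/\partial I$. A variation $\delta I$ at fixed $F$ changes $H_0$, at fixed $I$, by $-\nu\cdot\delta I$. Therefore, in the coordinates $F$ and after division by $h'(F_1)$, every tangent vector is the $k$-jet of a function
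\begin{equation}\label{eq:tangent}
\sum_l\nu_lf_l+g(F_1),\qquad f_l\text{ Hankel polynomials}.
\end{equation}
We also have $\det H_0''(0)\ne0$ on a nonempty Zariski open set, as the example $I_i=x_i+x_i^2$ shows.

\emph{Step 2: the variation in $\varepsilon$.} Write $c:=c_1$, and put
\[
M_j:=\sum_r(t_r-c)^j\varphi_r'(G_{t_r})\quad(-1\le j\le n-1),\qquad a:=\nu\cdot M_{-1}.
\]
For $j\ge0$, $M_j$ is the derivative of $I^0$ along the constant vector field which sends $G_t$ to $(t-c)^j$. Hence $\nu\cdot M_j=0$ for $0\le j\le n-2$, and $\nu\cdot M_{n-1}=1$.

At $\varepsilon=0$ we have $\partial_\varepsilon G_t^\varepsilon=\chi(x_1)\,q(t)/(t-c)^2$. Moreover $q(t)/(t-c)^2-q'(c)/(t-c)$ is a polynomial of degree $n-2$. Recall that $x_1=G_c/q'(c)$, and for $\xi\in\R$ choose $\chi$ so that $q'(c)\chi(x_1)=1-e^{\xi G_c}$. Then
\begin{equation}\label{eq:var}
\partial_\varepsilon H_\varepsilon\big|_{\varepsilon=0}=a\,(e^{\xi G_c}-1).
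\end{equation}

Let $Y:=\partial_{n-2}-2c\,\partial_{n-1}+c^2\partial_n$, so that $YG_t=(t-c)^2$. Consider the Wronskian
\[
\Delta:=\det\bigl(Y^j\nu_1,\dots,Y^j\nu_n,Y^ja\bigr)_{j=0,\dots,n}\Big|_{F=0}.
\]
It is a rational function of $(\varphi,c)$, and it is not identically zero. Indeed, on the line $F=sY$ we have $G_{t_r}=s(t_r-c)^2$. By Vandermonde's determinant, with quadratic $\varphi_r$ we can prescribe $M_{-1},\dots,M_{n-1}$ on this line as arbitrary affine functions of $s$. With $e_1,\dots,e_n$ the standard basis of $\R^n$, take
\[
M_{-1}=se_n,\qquad M_j=e_{j+2}-se_{j+1}\quad(0\le j\le n-2),\qquad M_{n-1}=e_1 .
\]
Then $I^0$ is invertible at $0$, $\nu_l=s^{l-1}$ and $a=s^n$. So $\Delta\ne0$.

From now on we fix a real pair $(\varphi,h)$ in the open sets of Step 1, for which $\Delta$ is a nonzero function of $c$.

\emph{Step 3: a covector conormal to $\mathcal V$.} Let $\Box:=\partial_{n-2}\partial_n-\partial_{n-1}^2$, which annihilates the Hankel functions. Select one monomial in $\partial_1,\dots,\partial_n$ for each order and weight. Consider the operators
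\[
Q=\sum_{j=0}^nQ_j\Box^j,
\]
where $Q_j$ is a constant combination of selected monomials of order at most $d-j$. They have order at most $k$.

On Hankel functions $f$, the map $f\mapsto\Box^j(\nu_lf)$ coincides with the $j$-fold commutator of $\Box$ with $\nu_l$, which has order at most $j$. So $Q(\nu_lf)(0)$ depends only on the $d$-jet of $f$. Requiring $Q$ to annihilate at $0$ all the functions \eqref{eq:tangent} therefore imposes at most $nb_d+k+1$ linear conditions. By \eqref{eq:count} there is a solution $(Q_0,\dots,Q_n)\ne0$, and it does not involve $c$.

Let $d'$ be the maximum of $j+\operatorname{ord}Q_j$ over the nonzero $Q_j$. Since $Q(1)=0$, we have $d'\ge1$. For any function $u$,
\[
\Box\bigl(ue^{\xi G_c}\bigr)=e^{\xi G_c}(\xi Y+\Box)u .
\]
So $Q(ue^{\xi G_c})(0)$ is a polynomial in $\xi$, and its coefficient of $\xi^{d'}$ is
\begin{equation}\label{eq:lead}
\sum_{j=0}^nq_j(c)\,(Y^ju)(0).
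\end{equation}
Here $q_j(c)$ is obtained from the part of $Q_j$ of order $d'-j$ by substituting $c^{n-i}$ for $\partial_i$. Selected monomials of the same order have distinct weights, so the polynomials $q_j$ are not all zero.

Fix a real $c$, different from the $t_r$, at which $\Delta\ne0$ and some $q_j\neq0$. Then choose $c_2,\dots,c_n$. Since $e^{\xi G_c}$ is a Hankel function, \eqref{eq:lead} vanishes for $u=\nu_1,\dots,\nu_n$. As $\Delta\ne0$, it does not vanish for $u=a$.

Since $d'\geq 1$, for some real $\xi$ the operator $Q$ does not annihilate \eqref{eq:var} at $0$. So the curve of $k$-jets of $h(H_\varepsilon)$ is not tangent to $\mathcal V$, and it lies outside $\mathcal V$ for arbitrarily small $\varepsilon$. For such $\varepsilon$, the Hamiltonian $H_\varepsilon$ has the required properties.
\end{proof}

\begin{rem}
The converse of Prop.~\ref{pr:BH} also fails. The $k$-jets of the Hamiltonians \eqref{eq:transl} depend on at most $n^2k+1$ parameters. The variations $\nu_lf$, with $\nu_l(0)\neq0$ and $f$ a Hankel polynomial vanishing at $0$, show that the Pfaffian $k$-jets with invertible Hessian fill a set of dimension at least $b_k-1$. This is larger when $k$ is large.
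\end{rem}

\section{Concluding remarks}

Near a Liouville torus a non canonical BH formulation always exists \cite{DVMS}. So Prop.~\ref{pr:main} describes all the analytic nondegenerate systems which are there both completely QBH and BH in the sense of \cite{MT2}. For complete formulations and $n\ge3$, the classes are related by
\[
\{\text{canonical BH, distinct eigenvalues}\}\subsetneq\{\text{Pfaffian QBH}\}\subsetneq\{\text{QBH}\}.
\]

The systems of \cite{MT2} have no Liouville tori, but their BH formulation can be made canonical by a direct computation. They are given by
\[
\omega=\sum_id\mu_i\wedge d\lambda_i,\qquad H=\sum_i\frac{g_i(\lambda_i)e^{a\mu_i}}{p'(\lambda_i)},
\]
and we assume $a\ne0$ and $g_i\neq0$. Let $G(t)$ be the polynomial of degree at most $n-1$ with $G(\lambda_i)=g_i(\lambda_i)e^{a\mu_i}$. On an open dense set, $G=H\prod_{j=1}^{n-1}(t-\xi_j)$ with $H\ne0$ and the $\xi_j$ distinct. Since $d\log(\lambda_i-\xi_j)\wedge d\lambda_i=d\log(\lambda_i-\xi_j)\wedge d\xi_j$, we have
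\[
a\,\omega=\sum_id\log G(\lambda_i)\wedge d\lambda_i=d\log H\wedge d\sum_i\lambda_i+\sum_jd\log p(\xi_j)\wedge d\xi_j .
\]
Let $N'$ be multiplication by $H,\xi_1,\dots,\xi_{n-1}$ on these $n$ pairs of canonical variables. It is invariant under permutations of the $\xi_j$, hence real and single valued. Then $N'P_0$ is compatible with $P_0$, the eigenvalues are independent, and $X=N'P_0\,d\log|H|$. This is essentially the construction of \cite{FG} on rational functions, with the roles of zeros and poles exchanged.

Our criterion has three limits. It concerns a neighborhood of a torus, and says nothing about gluing such formulations over the whole phase space. It does not cover formulations which are not complete. Finally, the proof of necessity holds for smooth data that are nondegenerate on a dense set, but Prop.~\ref{pr:period} uses analyticity, and we do not know whether b) is sufficient in the smooth case.

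\end{document}
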